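# An inductive proof of the commuting $q$-analogue of the addition formula for disk polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The addition formula of Floris and Koelink for $q$-disk polynomials in commuting variables is proved from contiguous relations. The underlying identity in non-commuting variables is obtained by induction on the degree, and a linear functional turns it into the scalar formula. The proof needs no quantum groups, orthogonality relations or spectral analysis, and it covers all values of the parameters at once.

1. Introduction.
2. Contiguous relations for $q$-disk polynomials.
3. Addition formula in non-commuting variables.
4. A representation and a linear functional.
5. Addition formula in commuting variables.

References.

## 1. Introduction

Many addition formulas for $q$-special functions were discovered by means of quantum groups; see Koelink [6] for a survey. Once such a formula is known, one may ask how much of that structure is needed to prove it. We consider this question for the $q$-disk polynomials.

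The classical disk polynomials $R^{(\nu)}_{l,m}$ are orthogonal on the unit disk for the weight $(1-|z|^2)^\nu$. Their addition formula, due to Šapiro [13] and Koornwinder [7], expands

$$
R^{(\nu)}_{l,m}\Bigl(ab+\sqrt{(1-|a|^2)(1-|b|^2)}\;w\Bigr)
$$

in the polynomials $R^{(\nu-1)}_{r,s}(w)$. Each coefficient is a multiple of a function of $a$ times the same function of $b$.

The $q$-disk polynomials are spherical functions on a quantum analogue of $U(n)/U(n-1)$; see Noumi, Yamada and Mimachi [11]. Floris [2] determined the associated spherical functions and derived an addition formula in non-commuting variables. Floris and Koelink [3, Thm. 5.1] converted it into an identity in commuting variables. They did so by passing to a $\ast$-representation, diagonalising a self-adjoint operator, and extending the result from discrete to continuous values of two variables. We know of no other proof of the full identity. One limiting case, Koornwinder's addition formula for the little $q$-Legendre polynomials [9], was reproved by Rahman [12] with summation and transformation formulas.

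We prove the formula of Floris and Koelink directly, including its non-commutative source. Two observations suffice. First, the commutator with $w$ lowers the degree on both sides of the non-commutative formula, so induction gives every term except the constant one. Second, the constant term follows from the three-term recurrence and the identity

$$
v\,(X-uY)^{\otimes2}+u\,(X+vY)^{\otimes2}=(u+v)\bigl(X^{\otimes2}+uv\,Y^{\otimes2}\bigr),\tag{1.1}
$$

which holds for all vectors $X,Y$ and scalars $u,v$. The only result we quote is Heine's transformation of a ${}_2\varphi_1$-series.

Several ingredients have been used before. Koornwinder [8] used differentiation formulas to reduce the addition formula for Jacobi polynomials to its constant term. Commutators are a standard substitute for derivatives on the quantum disk; see e.g. Kürsten and Wagner [10, §3.3] and Klimek [5]. The element $T$ of section 3, its commutation relation and the representation of section 4 come from [3]. The same element occurs in the work of Bazhanov and Sergeev [1] on the tetrahedron equation. The relations of Lemma 4.1 appear in [3, Remark 4.7] as a consequence of the spectral analysis; here they are checked directly and replace it.

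Section 2 contains three contiguous relations, and section 3 the induction. In section 4 we construct a linear functional from the affine $q$-Krawtchouk polynomials. In section 5 we apply it and arrive at the main result, Theorem 5.1.

We fix $0<q<1$ and use the notation of Gasper and Rahman [4]. In particular $(a;q)_n=(a;q)_\infty/(aq^n;q)_\infty$ for $n\in\mathbb Z$, and $\genfrac[]{0pt}{}{l}{r}$ is the $q$-binomial coefficient. We write $\mathbb Z_+=\{0,1,2,\dots\}$ and $[f,g]=fg-gf$, and we abbreviate $\alpha=q^{\nu+1}$ throughout.

## 2. Contiguous relations for $q$-disk polynomials

Let $\mathcal Z$ be the complex unital $\ast$-algebra generated by $z$ with the relation

$$
z^*z=qzz^*+1-q,\tag{2.1}
$$

and put $Q=1-zz^*$. Then

$$
[z^*,z]=(1-q)Q,\qquad Qz=qzQ,\qquad z^*Q=qQz^*,\qquad z^j(z^*)^j=(Q;q^{-1})_j .\tag{2.2}
$$

The monomials $z^i(z^*)^j$ span $\mathcal Z$. Consider the algebra with basis $z^dQ^j$ ($d\in\mathbb Z$, $j\in\mathbb Z_+$) and relation $Qz=qzQ$. We can map $\mathcal Z$ into it by $z\mapsto z$, $z^*\mapsto z^{-1}(1-Q)$. The images $z^{i-j}(Q;q^{-1})_j$ of the monomials are linearly independent. So the monomials form a basis of $\mathcal Z$, and we may compute in the larger algebra. In particular, $fQ=0$ implies $f=0$.

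The little $q$-Jacobi polynomials are $p_m(x;a,b;q)={}_2\varphi_1(q^{-m},abq^{m+1};aq;q,qx)$. For $\nu>-1$ and $l,m\in\mathbb Z_+$ the $q$-disk polynomials are

$$
R^{(\nu)}_{l,m}=\begin{cases}z^{l-m}\,p_m(Q;q^\nu,q^{l-m};q)&(l\ge m),\\[2pt] p_l(Q;q^\nu,q^{m-l};q)\,(z^*)^{m-l}&(l\le m).\end{cases}\tag{2.3}
$$

We put $R^{(\nu)}_{l,-1}=0$. Clearly $(R^{(\nu)}_{l,m})^*=R^{(\nu)}_{m,l}$. By (2.2), $R^{(\nu)}_{l,m}$ is a non-zero multiple of $z^l(z^*)^m$ plus monomials of lower degree. Hence, for fixed $\nu$, the $R^{(\nu)}_{l,m}$ form a basis of $\mathcal Z$.

The two cases in (2.3) can be merged into

$$
R^{(\nu)}_{l,m}=z^{l-m}\phi_{l,m}(Q),\qquad \phi_{l,m}(x)={}_2\varphi_1(q^{-m},\alpha q^l;\alpha;q,qx).\tag{2.4}
$$

For $l\ge m$ this is the definition. For $l\le m$ we use Heine's transformation [4, (III.3)], valid for small $|x|$,

$$
{}_2\varphi_1(A,B;\alpha;q,x)=\frac{(ABx/\alpha;q)_\infty}{(x;q)_\infty}\,{}_2\varphi_1(\alpha/A,\alpha/B;\alpha;q,ABx/\alpha).
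$$

It gives the polynomial identity $\phi_{l,m}(x)=(x;q^{-1})_{m-l}\,\phi_{m,l}(q^{l-m}x)$. By (2.2) we then have $z^{l-m}\phi_{l,m}(Q)=(z^*)^{m-l}\phi_{m,l}(q^{l-m}Q)=\phi_{m,l}(Q)(z^*)^{m-l}$, as required.

**Lemma 2.1.** *Put*

$$
u=\alpha q^l(1-q^m),\qquad v=1-\alpha q^l,\qquad X=zR^{(\nu)}_{l,m},\qquad Y=\frac{q^{1-m}}{1-\alpha}\,R^{(\nu+1)}_{l,m-1}\,Q .
$$

*Then*

$$
R^{(\nu)}_{l+1,m}=X-uY,\qquad\qquad R^{(\nu)}_{l,m-1}=X+vY\quad(m\ge1),\tag{2.5}
$$

$$
[R^{(\nu)}_{l,m},z]=\kappa^{(\nu)}_{l,m}\,R^{(\nu+1)}_{l,m-1}\,Q,\qquad \kappa^{(\nu)}_{l,m}=\frac{q^{1-m}(1-q^m)(1-\alpha q^l)}{1-\alpha}.\tag{2.6}
$$

*Proof.* The case $m=0$ is clear, since $R^{(\nu)}_{l,0}=z^l$. For $m\ge1$ put $A=q^{-m}$, $B=\alpha q^l$ and

$$
G(x)=\sum_{j\ge1}\frac{(Aq,Bq;q)_{j-1}}{(q;q)_{j-1}(\alpha;q)_j}\,(qx)^j .
$$

By (2.4), $Y=q^{-m}z^{l-m+1}G(Q)$. Compare coefficients, using $(Aq;q)_j-(A;q)_j=A(1-q^j)(Aq;q)_{j-1}$ and the same identity for $B$. This gives Heine's contiguous relations

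$$
\begin{aligned}
\phi_{l+1,m}(x)-\phi_{l,m}(x)&=B(1-A)\,G(x),\\
\phi_{l,m-1}(x)-\phi_{l,m}(x)&=A(1-B)\,G(x),\\
\phi_{l,m}(qx)-\phi_{l,m}(x)&=-(1-A)(1-B)\,G(x).
\end{aligned}
$$

Put $x=Q$, multiply on the left by $z^{l-m+1}$, and note that $R^{(\nu)}_{l,m}z=z^{l-m+1}\phi_{l,m}(qQ)$. ∎

Eliminating $Y$ from (2.5) gives the three-term recurrence relation

$$
(u+v)\,zR^{(\nu)}_{l,m}=v\,R^{(\nu)}_{l+1,m}+u\,R^{(\nu)}_{l,m-1}.\tag{2.7}
$$

It also holds for $m=0$, where $u=0$.

## 3. Addition formula in non-commuting variables

Let $\mathcal B$ be the unital $\ast$-algebra generated by $a$, $b$ and $\sigma=\sigma^*$, subject to the following relations. Both $a$ and $b$ satisfy (2.1), $a$ commutes with $b$ and $b^*$, and

$$
\sigma a=q^{1/2}a\sigma,\qquad \sigma b=q^{1/2}b\sigma,\qquad \sigma^2=q(1-aa^*)(1-bb^*).
$$

For $f\in\mathcal Z$ we write $f(a)$ for the result of substituting $a,a^*$ for $z,z^*$, and we put $\Pi(f)=f(a)f(b)$. The map $\Pi$ is quadratic and multiplicative, and it commutes with $\ast$. Moreover,

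$$
\sigma^2=q\,\Pi(Q),\qquad \sigma\,\Pi(R^{(\nu)}_{l,m})=q^{l-m}\,\Pi(R^{(\nu)}_{l,m})\,\sigma.\tag{3.1}
$$

We identify $\mathcal B$ with $\mathcal B\otimes 1$ in $\mathcal B\otimes\mathcal Z$, and put $w=1\otimes z$, $W=1-ww^*$ and

$$
T=ab+\sigma w .
$$

The next lemma shows that $T$ can be substituted for $z$, and gives a chain rule for this substitution.

**Lemma 3.1.** (i) *$T^*T=qTT^*+1-q$. Hence $f\mapsto f(T)$ is a $\ast$-homomorphism on $\mathcal Z$.*

(ii) *If $f,g\in\mathcal Z$ satisfy $[f,z]=gQ$, then $[f(T),w]=g(T)\,\sigma W$.*

*Proof.* (i) The cross terms in $T^*T-qTT^*$ cancel, because $\sigma ab=q\,ab\,\sigma$ and $a^*b^*\sigma=q\,\sigma a^*b^*$. What remains is

$$
\Pi(1-qQ)-q\,\Pi(1-Q)+\sigma^2(w^*w-qww^*)=(1-q)(1-\sigma^2)+(1-q)\sigma^2 .
$$

(ii) Put $\Omega=\sigma W$. Then $[T,w]=0$, $[T^*,w]=(1-q)\Omega$ and $T^*\Omega=q\,\Omega T^*$. These match the relations $[z,z]=0$, $[z^*,z]=(1-q)Q$ and $z^*Q=qQz^*$. So the Leibniz rule gives

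$$
\begin{aligned}
{}[z^i(z^*)^j,z]&=q^{1-j}(1-q^j)\,z^i(z^*)^{j-1}Q,\\
[T^i(T^*)^j,w]&=q^{1-j}(1-q^j)\,T^i(T^*)^{j-1}\Omega .
\end{aligned}
$$

The claim follows by linearity, since $f$ determines $g$. ∎

For $\nu>0$, $0\le r\le l$ and $0\le s\le m$ define

$$
C^{(\nu)}_{l,m;r,s}=q^{-(r+s)(m-s)}\genfrac[]{0pt}{}{l}{r}\genfrac[]{0pt}{}{m}{s}\frac{(\alpha q^m,\alpha/q;q)_r\,(\alpha q^l,\alpha/q;q)_s}{(\alpha,\alpha/q;q)_{r+s}} .\tag{3.2}
$$

Apart from the first factor, this is invariant under $(l,r)\leftrightarrow(m,s)$. For $s\ge1$, cancelling common factors gives

$$
\frac{C^{(\nu)}_{l,m;r,s}}{C^{(\nu+1)}_{l,m-1;r,s-1}}
=q^{s-m}\,\frac{(1-q^m)(1-\alpha q^l)(1-\alpha/q)}{(1-q^s)(1-\alpha q^{r-1})(1-\alpha)}
=\frac{\kappa^{(\nu)}_{l,m}}{\kappa^{(\nu-1)}_{r,s}} .\tag{3.3}
$$

The following is Floris's addition formula [2], in the variables suited to our purpose.

**Theorem 3.2.** *For $\nu>0$ and $l,m\in\mathbb Z_+$,*

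$$
R^{(\nu)}_{l,m}(T)=\sum_{r=0}^l\sum_{s=0}^m C^{(\nu)}_{l,m;r,s}\;\Pi\bigl(R^{(\nu+r+s)}_{l-r,m-s}\bigr)\,\sigma^{r+s}\,R^{(\nu-1)}_{r,s}(w).\tag{3.4}
$$

*Proof.* Since the $R^{(\nu-1)}_{r,s}$ form a basis of $\mathcal Z$, there is a unique expansion

$$
R^{(\nu)}_{l,m}(T)=\sum_{r,s\ge0}F^{(\nu)}_{l,m;r,s}\,R^{(\nu-1)}_{r,s}(w),\qquad F^{(\nu)}_{l,m;r,s}\in\mathcal B.\tag{3.5}
$$

Let $E^{(\nu)}_{l,m;r,s}\in\mathcal B$ be the coefficient asserted in (3.4), and let it be zero if $r>l$ or $s>m$. Taking adjoints in (3.5) gives $(F^{(\nu)}_{l,m;r,s})^*=F^{(\nu)}_{m,l;s,r}$. By (3.1) and (3.2), $E$ has the same symmetry.

We prove $F=E$ by induction on $l+m$, for all $\nu>0$ at once. The case $l=m=0$ is trivial.

*Coefficients with $(r,s)\ne(0,0)$.* By the symmetry we may assume $s\ge1$. Take the commutator of (3.5) with $w$. By (2.6) and Lemma 3.1(ii),

$$
\kappa^{(\nu)}_{l,m}\,R^{(\nu+1)}_{l,m-1}(T)\,\sigma W=\sum_{r\ge0,\ s\ge1}\kappa^{(\nu-1)}_{r,s}\,F^{(\nu)}_{l,m;r,s}\,R^{(\nu)}_{r,s-1}(w)\,W .
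$$

Cancel $W$ and compare coefficients to get

$$
\kappa^{(\nu-1)}_{r,s}\,F^{(\nu)}_{l,m;r,s}=\kappa^{(\nu)}_{l,m}\,F^{(\nu+1)}_{l,m-1;r,s-1}\,\sigma,
$$

where the right-hand side is zero if $m=0$. By (3.3), $E$ satisfies the same recursion. Since $\kappa^{(\nu-1)}_{r,s}\ne0$, the induction hypothesis gives $F^{(\nu)}_{l,m;r,s}=E^{(\nu)}_{l,m;r,s}$.

*The constant coefficient.* By the symmetry we may assume that the first index is positive, and we call it $l+1$. So we must show $F^{(\nu)}_{l+1,m;0,0}=\Pi(R^{(\nu)}_{l+1,m})$, given the theorem in total degree at most $l+m$. Let $u,v,X,Y$ be as in Lemma 2.1.

Let $h\colon\mathcal B\otimes\mathcal Z\to\mathcal B$ be the $\mathcal B$-linear map that picks out the coefficient of $R^{(\nu-1)}_{0,0}(w)=1$. By (2.7) with $\nu-1$ in place of $\nu$, the value $h\bigl(wR^{(\nu-1)}_{r,s}(w)\bigr)$ is zero unless $(r,s)=(0,1)$, and then it equals $q^\nu(1-q)/(1-\alpha)$. Hence

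$$
h\bigl(T\,R^{(\nu)}_{l,m}(T)\bigr)=ab\,E^{(\nu)}_{l,m;0,0}+\frac{q^\nu(1-q)}{1-\alpha}\,\sigma E^{(\nu)}_{l,m;0,1}.
$$

The first term is $\Pi(X)$. By (3.2) and (3.1),

$$
\sigma E^{(\nu)}_{l,m;0,1}=\frac{q^{1-m}(1-q^m)\,v}{(1-q)(1-\alpha)}\;q^{l-m+2}\,\Pi\bigl(R^{(\nu+1)}_{l,m-1}Q\bigr),
$$

so the second term is $uv\,\Pi(Y)$. Now substitute $T$ for $z$ in (2.7) and apply $h$. Using the induction hypothesis, then (1.1), then (2.5), we find

$$
\begin{aligned}
v\,F^{(\nu)}_{l+1,m;0,0}+u\,\Pi(R^{(\nu)}_{l,m-1})&=(u+v)\bigl(\Pi(X)+uv\,\Pi(Y)\bigr)\\
&=v\,\Pi(X-uY)+u\,\Pi(X+vY)\\
&=v\,\Pi(R^{(\nu)}_{l+1,m})+u\,\Pi(R^{(\nu)}_{l,m-1}).
\end{aligned}
$$

For $m=0$ all terms with a factor $u$ vanish. Since $v\ne0$, the claim follows. ∎

## 4. A representation and a linear functional

Fix $t\in(0,q^{-1})$ and $y\in\mathbb C$. For $0\le k\le L$ the affine $q$-Krawtchouk polynomials and their normalised versions are

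$$
\begin{aligned}
K_k(y;t,L;q)&=\sum_{j=0}^k\frac{(q^{-k},y;q)_j}{(q,tq,q^{-L};q)_j}\,q^j,\\
\hat K_k(y;t,L;q)&=(-1)^k(tq)^{-k/2}\left(\genfrac[]{0pt}{}{L}{k}(tq;q)_k\right)^{1/2}K_k(y;t,L;q).
\end{aligned}\tag{4.1}
$$

Both are taken to be zero for $k<0$. We abbreviate $K_k^L=K_k(y;t,L;q)$.

**Lemma 4.1.** *We have*

$$
(1-tq^{k+1})K^{L+1}_{k+1}+tq^{k+1}K^{L+1}_k=\frac{1-yq^{L+1}}{1-q^{L+1}}\,K^L_k\qquad(0\le k\le L),\tag{4.2}
$$

$$
(1-q^k)K^{L-1}_{k-1}+(q^k-q^L)K^{L-1}_k=(1-q^L)\,K^L_k\qquad(0\le k<L).\tag{4.3}
$$

*Proof.* Write $K^L_k=\sum_j\beta_{k,j}\,\omega_{L,j}\,q^j$, where $\beta_{k,j}=(q^{-k};q)_j/(q,tq;q)_j$ and $\omega_{L,j}=(y;q)_j/(q^{-L};q)_j$. Put $\beta_{k,-1}=0$. Removing common factors verifies

$$
q^j\bigl((1-tq^{k+1})\beta_{k+1,j}+tq^{k+1}\beta_{k,j}\bigr)=\beta_{k,j}-\beta_{k,j-1},\qquad
\omega_{L+1,j}-\omega_{L+1,j+1}=q^j\,\frac{1-yq^{L+1}}{1-q^{L+1}}\,\omega_{L,j}.
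$$

Since $\beta_{k,k+1}=0$, summation by parts gives (4.2). Relation (4.3) holds term by term, because

$$
(1-q^k)\beta_{k-1,j}=(q^j-q^k)\beta_{k,j},\qquad (q^j-q^L)\,\omega_{L-1,j}=(1-q^L)\,\omega_{L,j}.\qquad∎
$$

The functions in the commuting addition formula are

$$
r^{(\nu)}_{l,m}(x;q)=\begin{cases}(xq;q)_{l-m}^{1/2}\;p_m(x;q^\nu,q^{l-m};q)&(l\ge m),\\[2pt] (x;q^{-1})_{m-l}^{1/2}\;p_l(xq^{l-m};q^\nu,q^{m-l};q)&(l\le m).\end{cases}\tag{4.4}
$$

Here and below, square roots of $q$-shifted factorials are taken factor by factor. For each linear factor one root is fixed, the positive one when the factor is positive.

For $\tau>0$, let $\mathcal Z$ act on the vector space with basis $e_j$, $j\in\mathbb Z$, by

$$
ze_j=\sqrt{1-\tau q^{j+1}}\;e_{j+1},\qquad z^*e_j=\sqrt{1-\tau q^j}\;e_{j-1}.
$$

This respects (2.1), which is all we need; the involution plays no further role. We have $Qe_j=\tau q^je_j$, so by (2.3)

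$$
R^{(\nu)}_{l,m}\,e_j=r^{(\nu)}_{l,m}(\tau q^j;q)\,e_{j+l-m}.\tag{4.5}
$$

On the tensor cube of this space, let $a$, $b$, $w$ act in the first, second and third factor, with $\tau=1,t,1$ respectively. Let $\sigma$ multiply $e_i\otimes e_j\otimes e_n$ by $-\sqrt{tq^{i+j+1}}$. All relations of $\mathcal B\otimes\mathcal Z$ are then satisfied. Write $e_{k,n}=e_k\otimes e_k\otimes e_n$, and call $k+n$ the *level* of this vector. Then

$$
\begin{aligned}
Te_{k,n}&=\sqrt{(1-q^{k+1})(1-tq^{k+1})}\;e_{k+1,n}-q^k\sqrt{tq(1-q^{n+1})}\;e_{k,n+1},\\
T^*e_{k,n}&=\sqrt{(1-q^{k})(1-tq^{k})}\;e_{k-1,n}-q^k\sqrt{tq(1-q^{n})}\;e_{k,n-1}.
\end{aligned}\tag{4.6}
$$

So $T$ and $T^*$ preserve the span of the $e_{k,n}$ with $k,n\in\mathbb Z_+$. Define a linear functional $\Lambda$ on the span of all the $e_{k,n}$ by

$$
\Lambda(e_{k,n})=\hat K_k(y;t,k+n;q)\qquad(k,n\in\mathbb Z_+),
$$

and $\Lambda(e_{k,n})=0$ otherwise.

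**Proposition 4.2.** *Put $\theta_L=-\sqrt{tq(1-q^L)}$. For $k,n\in\mathbb Z_+$ and $L=k+n$,*

$$
\Lambda(Te_{k,n})=\frac{1-yq^{L+1}}{\theta_{L+1}}\,\Lambda(e_{k,n}),\qquad\qquad
\Lambda(T^*e_{k,n})=\theta_L\,\Lambda(e_{k,n})\quad\text{if }n\ge1 .
$$

*Proof.* By (4.1), $\Lambda(e_{k,n})=\gamma_{k,n}K^L_k$, where

$$
\frac{\gamma_{k+1,n}}{\gamma_{k,n}}=-\sqrt{\frac{(1-q^{L+1})(1-tq^{k+1})}{tq\,(1-q^{k+1})}},\qquad
\frac{\gamma_{k,n+1}}{\gamma_{k,n}}=\sqrt{\frac{1-q^{L+1}}{1-q^{n+1}}} .
$$

By (4.6), $\Lambda(Te_{k,n})$ is $\gamma_{k,n}(1-q^{L+1})/\theta_{L+1}$ times the left-hand side of (4.2). Likewise, $\Lambda(T^*e_{k,n})$ is $\gamma_{k,n}\theta_L/(1-q^L)$ times the left-hand side of (4.3). Now apply Lemma 4.1. ∎

## 5. Addition formula in commuting variables

Let $\nu>0$ and $x\in\mathbb C$, and let $k,l,m,N\in\mathbb Z_+$ satisfy $k+l\le N$. Put

$$
y=xq^{-N},\qquad M=N+m-l,\qquad n=M-k,
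$$

so that $n\ge m$. We let both sides of (3.4) act on $e_{k,n}$ and then apply $\Lambda$.

By (4.5), the $(r,s)$-term on the right-hand side gives

$$
\begin{aligned}
C^{(\nu)}_{l,m;r,s}\,\bigl(-q^k\sqrt{tq}\,\bigr)^{r+s}\;&r^{(\nu+r+s)}_{l-r,m-s}(q^k;q)\;r^{(\nu+r+s)}_{l-r,m-s}(tq^k;q)\\
&\times r^{(\nu-1)}_{r,s}(q^n;q)\;\hat K_{k+l-m+s-r}(y;t,N;q).
\end{aligned}\tag{5.1}
$$

On the left-hand side, expand (2.3) into words in $T$ and $T^*$. Each word contains at most $m$ letters $T^*$. By (4.6), $T$ raises the level by one and does not lower the second index, while $T^*$ lowers the level by one and the second index by at most one. Since $n\ge m$, the operator $T^*$ only meets basis vectors whose second index is positive.

We can therefore remove the letters one at a time from the left by Proposition 4.2, each time picking up a scalar that depends only on the level. In particular, a factor $1-TT^*$ acting at level $L$ contributes $yq^L$. Hence $\Lambda\bigl(R^{(\nu)}_{l,m}(T)e_{k,n}\bigr)$ equals $\hat K_k(y;t,M;q)$ times

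$$
\begin{cases}
\dfrac{(xq^{m-l+1};q)_{l-m}}{\theta_{M+1}\cdots\theta_N}\;p_m(xq^{m-l};q^\nu,q^{l-m};q)&(l\ge m),\\[10pt]
\theta_{N+1}\cdots\theta_M\;p_l(x;q^\nu,q^{m-l};q)&(l\le m).
\end{cases}
$$

By (4.4), this factor is in both cases

$$
(-1)^{l-m}\sqrt{(tq)^{m-l}\,\frac{(xq^{m-l+1};q)_{l-m}}{(q^{M+1};q)_{l-m}}}\;\,r^{(\nu)}_{l,m}(xq^{m-l};q).\tag{5.2}
$$

The roots involving $x$ multiply out if $l\ge m$ and cancel if $l\le m$, so (5.2) is to be read as the polynomial in $x$ displayed before it.

It remains to compare (3.2) with the constants of [3], which are

$$
\begin{aligned}
c^{(\nu)}_{l,m;r,s}(q)&=\frac{1-q^{\nu+r+s+1}}{1-q^{\nu+1}}\,\frac{c^{(\nu)}_{l,m}(q)}{c^{(\nu+r+s)}_{l-r,m-s}(q)\,c^{(\nu-1)}_{r,s}(q)},\\
c^{(\nu)}_{l,m}(q)&=\frac{q^{m(\nu+1)}(1-q^{\nu+1})}{1-q^{\nu+l+m+1}}\,\frac{(q;q)_l(q;q)_m}{(q^{\nu+1};q)_l(q^{\nu+1};q)_m}.
\end{aligned}\tag{5.3}
$$

Substituting the second line into the first gives

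$$
c^{(\nu)}_{l,m;r,s}(q)=q^{s-(r+s)(m-s)}\genfrac[]{0pt}{}{l}{r}\genfrac[]{0pt}{}{m}{s}
\frac{(\alpha q^{r+s};q)_{l-r}}{(\alpha;q)_l}\,\frac{(\alpha q^{r+s};q)_{m-s}}{(\alpha;q)_m}\,
\frac{1-\alpha q^{r+s-1}}{1-\alpha/q}\,(\alpha/q;q)_r(\alpha/q;q)_s .
$$

The three fractions equal $(\alpha q^l;q)_s/(\alpha;q)_{r+s}$, $(\alpha q^m;q)_r/(\alpha;q)_{r+s}$ and $(\alpha;q)_{r+s}/(\alpha/q;q)_{r+s}$ respectively. Hence $c^{(\nu)}_{l,m;r,s}(q)=q^sC^{(\nu)}_{l,m;r,s}$. Together with (5.1) and (5.2), this proves the addition formula.

**Theorem 5.1** (Floris and Koelink [3, Thm. 5.1], where $k$ is called $z$)**.** *Let $l,m\in\mathbb Z_+$, $\nu>0$, $x\in\mathbb C$, $t\in(0,q^{-1})$, and let $k,N\in\mathbb Z_+$ satisfy $k+l\le N$. Then, in the notation of (4.1), (4.4) and (5.3),*

$$
\begin{aligned}
&(-1)^{l-m}\sqrt{(tq)^{m-l}\,\frac{(xq^{m-l+1};q)_{l-m}}{(q^{N+m-l+1};q)_{l-m}}}\;\,r^{(\nu)}_{l,m}(xq^{m-l};q)\,\hat K_k(xq^{-N};t,N+m-l;q)\\
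&\quad=\sum_{r=0}^l\sum_{s=0}^m c^{(\nu)}_{l,m;r,s}(q)\,(-1)^{r-s}q^{\frac12(r-s)}t^{\frac12(r+s)}q^{k(r+s)}\;r^{(\nu+r+s)}_{l-r,m-s}(q^k;q)\;r^{(\nu+r+s)}_{l-r,m-s}(tq^k;q)\\
&\qquad\qquad\qquad\times r^{(\nu-1)}_{r,s}(q^{N+m-l-k};q)\;\hat K_{k+l-m+s-r}(xq^{-N};t,N;q).
\end{aligned}
$$

**Remark 5.2.** For $t=q^j$ and $x=q^i$, with $j\in\mathbb Z_+$ and $0\le i\le N$, the functional $\Lambda$ is, on level $N$, the inner product with one of the eigenvectors of $TT^*$ found in [3, Prop. 4.2]. Proposition 4.2 above holds for all $x$ and $t$ in the stated range, which is why no continuation from these discrete values is needed.
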